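\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Henkin-Leiterer domains]{The Bergman projection and the canonical solution on arbitrary Henkin-Leiterer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bergman projection is bounded on $L^p$, $1<p<\infty$, on every bounded domain in $\C^n$ with a strictly plurisubharmonic $C^2$ defining function, with no condition on the critical points of that function. If the second derivatives are Dini continuous, the canonical solution of $\db u=f$ is bounded for bounded $(0,1)$-forms $f$. No weights are needed. An example shows that no H\"older exponent is valid for the whole class. The proofs rest on an identity which turns the Bergman pairing on a quadric domain into a single layer potential in $\R^{2n+2}$.
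\end{abstract}

\maketitle

\section{Introduction}

For a bounded pseudoconvex open set $D\subset\C^n$, $n\ge2$, let $A^2(D)$ be the space of square integrable holomorphic functions, $P$ the Bergman projection and $K$ its kernel. The canonical solution of $\db u=f$, for a $\db$-closed $(0,1)$-form $f$, is the solution orthogonal to $A^2(D)$. The model for our results comes from the work of Phong and Stein \cite{PS}.

\begin{thrm}\label{classical}
Let $D$ be strictly pseudoconvex with smooth boundary. Then $P$ is bounded on $L^p(D)$ for $1<p<\infty$, and for bounded $f$ the canonical solution is H\"older continuous of order $1/2$.
\end{thrm}

The second assertion also uses the solution of Henkin and Romanov \cite{HR}. Greiner and Stein \cite{GS} and Lieb and Range \cite{LR} developed the corresponding theory for the $\db$-Neumann problem. Lanzani and Stein \cite{LS} extended the first assertion to $C^2$ boundaries. All of this work requires a defining function with nonvanishing gradient.

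A \emph{Henkin-Leiterer domain} is a bounded open set $D=\{r<0\}$, where $r$ is of class $C^2$ and strictly plurisubharmonic near $\partial D$. Nothing is assumed about $dr$. The boundary may have conical points, cusps and non-isolated singularities, and $D$ may have infinitely many components. By patching with constants we take $r$ to be defined on $\C^n$ and equal to a positive constant outside a large ball.

Henkin and Leiterer \cite{HL} constructed bounded solutions of the $\db$-equation on all such domains, but their solution is not the canonical one. The estimates known for the canonical operators assume that $r$ is a smooth Morse function, and they carry weights which vanish at the singular points. Ehsani and Lieb \cite{EL} proved weighted $L^p$ estimates for $P$. Ehsani proved weighted uniform estimates for the $\db$-Neumann problem, with the weight $|\partial r|^{3(n+2)}$ \cite{E1}, and weighted $C^k$ estimates for the canonical solution \cite{E2}. These results leave open whether the operators really deteriorate at the singular points.

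We remove both the weights and the Morse hypothesis for the two operators of Theorem \ref{classical}. Put
\begin{equation}\label{gw}
\gamma=\big(|\partial r|^2+|r|\big)^{1/2},\qquad w=|r|/\gamma^2 .
\end{equation}
On $\overline D$ the function $\gamma$ vanishes exactly at the critical points of $r$ in $\partial D$, and $0<w\le1$ on $D$.

\begin{thrm}\label{main1}
Let $D$ be a Henkin-Leiterer domain. Then $P$, and even the operator with kernel $|K|$, is bounded on $L^p(D)$ for $1<p<\infty$. More precisely, there is $\mu_0>0$ such that for $0\le\mu\le\mu_0$ and $0<\epsilon<1/2$
\begin{equation}\label{schur}
\int_D|K(z,\zeta)|\,\gamma(\zeta)^{\mu}w(\zeta)^{-\epsilon}\,dV(\zeta)\le C\gamma(z)^{\mu}w(z)^{-\epsilon},\qquad z\in D.
\end{equation}
\end{thrm}

\begin{thrm}\label{main2}
Suppose in addition that the second derivatives of $r$ are Dini continuous. Then for every bounded $\db$-closed $(0,1)$-form $f$ the canonical solution satisfies
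\[
|u(z)|\le C\gamma(z)^{\mu_0}\|f\|_{\infty},\qquad z\in D.
\]
In particular $\|u\|_\infty\le C\|f\|_\infty$, and $u$ tends to zero at the critical points of $r$ in $\partial D$.
\end{thrm}

The exponent must depend on the domain, and the H\"older estimate of Theorem \ref{classical} does not survive.

\begin{thrm}\label{main3}
For each $0<\mu<1$ there is a Henkin-Leiterer domain $D\subset\C^2$ with the following properties. The function $r$ is smooth and has a single, non-degenerate, critical point on $\partial D$. For some bounded $\db$-closed $f$ vanishing near that point, the canonical solution is neither $O(\gamma^\mu)$ nor H\"older continuous of order $\mu$.
\end{thrm}

At the scale $\gamma(z)$ the domain near $z$ is uniformly strictly pseudoconvex. There we use the method of Kerzman and Stein \cite{KS} and Ligocka \cite{Li}, with error terms that are small, as in \cite{LS}. What remains is the interaction of different scales, which is not small. A compactness argument in the manner of Simon \cite{Si} reduces it to a Liouville theorem on domains bounded by real quadrics.

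The Liouville theorem, proved in Section 4, is the main point. We deform the cycle of integration in the Bergman pairing until the pairing becomes a single layer potential on a real quadric, to which the maximum principle applies. One step of the deformation is a form of \'Asgeirsson's mean value theorem \cite{As}. The passage from (\ref{schur}) to $L^p$ estimates is that of Forelli and Rudin \cite{FR}.

We do not treat canonical solutions in higher degree, which depend on a choice of metric. In particular we make no claim about the weights in the estimate of \cite{E1} for $(0,q)$-forms with $q\ge1$.

\section{Rescaled domains}

For the moment let $r$ be any real $C^2$ function on $\C^n$ with bounded second derivatives. Given $z$ with $r(z)<0$, set
\[
\tilde r(\zeta)=\gamma(z)^{-2}\,r\big(z+\gamma(z)\zeta\big),\qquad \tilde D=\{\tilde r<0\}.
\]
The second derivatives of $\tilde r$ have the same bound as those of $r$. The functions (\ref{gw}) formed from $\tilde r$ are
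\[
\tilde\gamma(\zeta)=\gamma\big(z+\gamma(z)\zeta\big)/\gamma(z),\qquad \tilde w(\zeta)=w\big(z+\gamma(z)\zeta\big).
\]
Note that $\tilde r(0)=-w(z)$ and $|\partial\tilde r(0)|^2=1-w(z)$.

\begin{lemma}\label{cover}
The function $\gamma$ is Lipschitz, so that $|\tilde\gamma(\zeta)-1|\lesssim|\zeta|$. For $0\le\epsilon<1$ and $R\ge1$,
\[
\int_{\tilde D\cap\{|\zeta|<R\}}\tilde w^{-\epsilon}\,dV\lesssim R^{2n}.
\]
The constants depend only on $n$, $\epsilon$ and the bound for the second derivatives.
\end{lemma}

\begin{proof}
The first assertion follows from $|\nabla\gamma^2|\lesssim\gamma$. Hence there is $t_0>0$ such that on the ball $|\zeta|<t_0$ we have $1/2\le\tilde\gamma\le2$, and either $\tilde r\le-1/4$ throughout or one fixed directional derivative of $\tilde r$ is at least $1/2$ throughout. In both cases the integral of $\tilde w^{-\epsilon}$ over the part of $\tilde D$ in this ball is bounded. Thus, whenever $r(z')<0$,
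\[
\int_{\{r<0\}\cap B(z',t_0\gamma(z'))}w^{-\epsilon}dV\lesssim\gamma(z')^{2n}.
\]
Let $z'$ range over $\{r<0\}\cap B(z,R\gamma(z))$. The balls $B(z',t_0\gamma(z')/5)$ lie in $B(z,CR\gamma(z))$. By Vitali's lemma there is a disjoint subfamily whose fivefold dilates cover the range of $z'$. Summing over it proves the lemma.
\end{proof}

Now let $D$ be a Henkin-Leiterer domain. Multiplying $r$ by a constant, we assume $\gamma\le1/2$. Let $\omega$ be a nondecreasing modulus of continuity for the second derivatives of $r$. The Dini condition is $\int_0^1\omega(t)\,dt/t<\infty$.

By mollifying $r$ and adding small constants we obtain smooth functions $r_\nu>r$ which converge to $r$ in $C^2$, have the same modulus $\omega$, and have $0$ as a regular value. For large $\nu$ the set $D_\nu=\{r_\nu<0\}\Subset D$ is a finite union of smoothly bounded strictly pseudoconvex domains. Every compact subset of $D$ is eventually contained in $D_\nu$.

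Choose $c,\rho>0$ such that, for large $\nu$ and $\operatorname{dist}(z,\partial D)\le\rho$, the Levi form of $r_\nu$ at $z$ is at least $2c|\zeta|^2$, and the second order Taylor remainder at $z$ is at most $c|\zeta|^2$ in modulus for increments $|\zeta|\le2\rho$. We call the set of these $z\in D_\nu$ the \emph{collar}.

In the rest of this section and in the next, $\gamma$, $w$ and $\tilde r$ are formed from $r_\nu$, and $z$ lies in the collar. All constants are independent of $z$ and of large $\nu$. With subscripts denoting complex derivatives, put
\[
\phi(\zeta)=w(z)-\sum_j\tilde r_j(0)\zeta_j-\frac12\sum_{j,k}\tilde r_{jk}(0)\zeta_j\zeta_k,\qquad
L(\zeta)=\sum_{j,k}\tilde r_{j\bar k}(0)\zeta_j\bar\zeta_k .
\]
Taylor's formula reads
\begin{equation}\label{taylor}
\tilde r=L-2\re\phi+w(z)+\mathcal E,\qquad
|\mathcal E|+|\zeta||d\mathcal E|\lesssim\omega\big(\gamma(z)|\zeta|\big)|\zeta|^2 .
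\end{equation}
Therefore
\begin{equation}\label{phi}
2\re\phi\ge w(z)+|\tilde r(\zeta)|+c|\zeta|^2\qquad\text{if }\tilde r(\zeta)\le0,\ |\zeta|\le2\rho/\gamma(z).
\end{equation}

\begin{lemma}\label{integrals}
Let $V=\tilde D\cap\{|\zeta|<t_0\}$, with $t_0\le\rho$ a sufficiently small constant. For $0<\epsilon<1$ and $0<t\le t_0$,
\begin{align*}
i)&\quad\int_V\tilde w^{-\epsilon}|\phi|^{-n-1}dV\lesssim w(z)^{-\epsilon},\\
ii)&\quad\int_{V\cap\{t/2\le|\zeta|<t\}}|\phi|^{-n-1}dV\lesssim1,\\
iii)&\quad\int_V|\phi|^{-2}|\zeta|^{3-2n}dV\lesssim1.
\end{align*}
\end{lemma}

\begin{proof}
If $w(z)\ge1/2$, then $|\phi|\ge1/4$ and the estimates are immediate from Lemma \ref{cover}. Otherwise $|\partial\tilde r(0)|^2>1/2$. After a unitary change of variables, $s_1=-\tilde r$, $s_2=\im\phi$ and $\zeta'=(\zeta_2,\dots,\zeta_n)$ are then uniformly bi-Lipschitz coordinates on $|\zeta|<t_0$. On $V$ we have $\tilde w\approx s_1$ and
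\[
|\phi|\gtrsim w(z)+s_1+|s_2|+|\zeta|^2.
\]
In $i)$, integration in $\zeta'$ and $s_2$ leaves $\int_0^\infty s_1^{-\epsilon}(w(z)+s_1)^{-1}ds_1\lesssim w(z)^{-\epsilon}$. In $ii)$, integration in $s_1,s_2$ gives $O(t^{2-2n})$, and $|\zeta'|<t$. In $iii)$, integration in $s_1,s_2$ gives $O\big(|\zeta'|^{3-2n}\log(2/|\zeta'|)\big)$, which is integrable near $0$ in $\C^{n-1}$.
\end{proof}

\section{Local integral representation}

We use the weighted formulas of Berndtsson and Andersson \cite{BA}, in the formalism of \cite{An}. Since $z$ is fixed, the kernels need not depend holomorphically on it. Set
\[
s_j=\tilde r_j(0)+\frac12\sum_k\tilde r_{jk}(0)\zeta_k+\sum_k\tilde r_{j\bar k}(0)\bar\zeta_k+\mathcal E\,\frac{\bar\zeta_j}{|\zeta|^2}.
\]
By (\ref{taylor}), $\sum s_j\zeta_j=\bar\phi+\tilde r$. Define
\[
\alpha=\frac{\sum s_j\,d\zeta_j}{2\pi i\,\bar\phi},\qquad \beta=\frac{\partial|\zeta|^2}{2\pi i|\zeta|^2},
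\]
and
\[
B=\sum_{k=1}^n\binom nk\Big(\frac{-\tilde r}{\bar\phi}\Big)^{k}\beta\wedge(\db\beta)^{k-1}\wedge(\db\alpha)^{n-k}.
\]

\begin{lemma}\label{rep}
If $v$ is $C^1$ on the closure of $\tilde D$ and supported in $|\zeta|<t_0$, then
\[
v(0)=\int_Vv\,\frac{\mathcal N}{\bar\phi^{\,n+1}}\,dV-\int_V\db v\wedge B .
\]
Here $\mathcal N$ is a function independent of $v$, and on $V$
\[
|\mathcal N|\lesssim1,\qquad|\mathcal N-\mathcal N(0)|\lesssim|\zeta|+\omega(|\zeta|),\qquad|B|\lesssim|\zeta|^{1-2n}+|\phi|^{-2}|\zeta|^{3-2n}.
\]
\end{lemma}

\begin{proof}
Let $\iota$ be contraction with $2\pi i\sum\zeta_j\partial/\partial\zeta_j$ and let $\mathcal D=\iota-\db$. Then $\mathcal D^2=0$ and $1-\mathcal D\alpha=-\tilde r/\bar\phi+\db\alpha$. Off the origin, $\mathcal D\sum_k\beta\wedge(\db\beta)^{k-1}=1$. Hence
\[
\mathcal D\Big(\sum_k\beta\wedge(\db\beta)^{k-1}\wedge(1-\mathcal D\alpha)^n\Big)=(1-\mathcal D\alpha)^n .
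\]
The component of bidegree $(n,n)$ is $\db B=-(\db\alpha)^n$. The form $B$ vanishes on $\partial\tilde D$. Its leading singularity at $0$ is the Bochner-Martinelli kernel, because $-\tilde r(0)=\bar\phi(0)$. Stokes' theorem gives the formula, with $\mathcal N\,dV=\bar\phi^{\,n+1}(\db\alpha)^n$.

The coefficients of $\bar\phi^{\,j+1}(\db\alpha)^j$ are polynomials in $\bar\phi$, $s_1,\dots,s_n$ and their first derivatives. The estimates now follow from (\ref{taylor}) and (\ref{phi}).
\end{proof}

Fix $0\le\mu<1$ and write
\[
\|v\|_{\mu,\epsilon}=\sup_{D_\nu}\gamma^{-\mu}w^{\epsilon}|v| .
\]
We treat two cases together.

\smallskip
\emph{Case I.} $0<\epsilon<1/2$, $g\in C_c^\infty(D_\nu)$, $u$ is the Bergman projection of $g$ on $D_\nu$, and $\Theta=\|g\|_{\mu,\epsilon}$.

\emph{Case II.} $\epsilon=0$, the Dini condition holds, $g=0$, $u$ is the canonical solution on $D_\nu$ for a $\db$-closed form smooth on $\overline{D_\nu}$, and $\Theta=\|\db u\|_\infty$.
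\smallskip

In both cases $u-g\perp A^2(D_\nu)$. By Kohn's regularity theorem \cite{FK}, $u\in C^\infty(\overline{D_\nu})$. Since $\gamma>0$ on $\overline{D_\nu}$, the norm $\|u\|_{\mu,\epsilon}$ is finite. H\"ormander's theorem \cite{Ho} gives
\begin{equation}\label{hor}
\operatorname{dist}_{L^2}\big(F,A^2(D_\nu)\big)\lesssim\|\db F\|_2,\qquad F\in C^1(\overline{D_\nu}),
\end{equation}
with a constant depending only on the diameter of $D$. By Lemma \ref{cover} in Case I, and by (\ref{hor}) in Case II,
\begin{equation}\label{l2}
\|u\|_2+\|g\|_2+\|\db u\|_\infty\lesssim\Theta .
\end{equation}
Put $\tilde u(\zeta)=\gamma(z)^{-\mu}u(z+\gamma(z)\zeta)$, and define $\tilde g$ likewise. Then
\begin{equation}\label{resc}
|\tilde u|\le\|u\|_{\mu,\epsilon}\,\tilde\gamma^\mu\tilde w^{-\epsilon},\qquad|\tilde g|\le\Theta\,\tilde\gamma^\mu\tilde w^{-\epsilon},\qquad|\db\tilde u|\le\Theta .
\end{equation}
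Let $\chi(\zeta)=\chi_0(\gamma(z)\zeta)$, where $\chi_0$ is a fixed cutoff function supported in $B(0,2\rho)$ and equal to $1$ on $B(0,\rho)$.

\begin{lemma}\label{orth}
Let $G$ be holomorphic near $\{\tilde r\le0\}\cap\operatorname{supp}\chi$, with $|\zeta|^{2n+2}|G|\le M$ on that set. Then
\[
\Big|\int_{\tilde D}(\tilde u-\tilde g)\,\chi\,\overline G\,dV\Big|\lesssim M\Theta .
\]
\end{lemma}

\begin{proof}
Define $F$ on $D_\nu$ by $F(z+\gamma(z)\zeta)=\chi(\zeta)G(\zeta)$. Then $|\db F|\lesssim M\gamma(z)^{2n+2}$. The integral equals $\gamma(z)^{-2n-\mu}(u-g,F)$. By (\ref{hor}) and (\ref{l2}) it is $O(M\gamma(z)^{2-\mu}\Theta)$.
\end{proof}

\begin{prop}\label{local}
In both cases, for $z$ in the collar,
\[
\gamma(z)^{-\mu}w(z)^\epsilon|u(z)|\le\tfrac14\|u\|_{\mu,\epsilon}+CI+C\Theta,\qquad I=\int_{\tilde D}\frac{|\tilde u|\,dV}{(1+|\zeta|)^{2n+2}} .
\]
\end{prop}

\begin{proof}
Let $t\le t_0$, and let $\eta$ be a cutoff function supported in $|\zeta|<t$ and equal to $1$ for $|\zeta|\le t/2$. Lemma \ref{rep} gives
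\[
\tilde u(0)=\mathcal N(0)\int_V\frac{\eta\tilde u}{\bar\phi^{\,n+1}}dV+\int_V\eta\tilde u\,\frac{\mathcal N-\mathcal N(0)}{\bar\phi^{\,n+1}}dV-\int_V\db(\eta\tilde u)\wedge B .
\]
In Case I the middle term is at most $C(t+\omega(t))w(z)^{-\epsilon}\|u\|_{\mu,\epsilon}$, by Lemma \ref{integrals} $i)$. In Case II it is at most $C\sum_{j\ge0}\big(2^{-j}t+\omega(2^{-j}t)\big)\|u\|_{\mu,0}$, by Lemma \ref{integrals} $ii)$. We fix $t$ so that this term is at most $\frac14w(z)^{-\epsilon}\|u\|_{\mu,\epsilon}$.

The last term is $O(I+\Theta)$, because $B$ is bounded on the support of $\db\eta$ and has bounded integral by Lemma \ref{integrals} $iii)$.

In the first term write $\eta\tilde u=\chi(\tilde u-\tilde g)+\chi\tilde g-(\chi-\eta)\tilde u$, and integrate over $\tilde D$. The first piece contributes $O(\Theta)$ by Lemma \ref{orth} with $G=\phi^{-n-1}$. The third contributes $O(I)$ by (\ref{phi}). The second occurs only in Case I. It contributes $O(w(z)^{-\epsilon}\Theta)$, by Lemma \ref{integrals} $i)$ on $V$, and by (\ref{phi}), (\ref{resc}) and Lemma \ref{cover} off $V$. Multiplying by $w(z)^\epsilon\le1$ finishes the proof.
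\end{proof}

\section{Quadric domains}

As $\gamma(z)\to0$ the domains $\tilde D$ approach domains bounded by quadrics. The next theorem will allow us to remove the term $I$ from Proposition \ref{local}.

\begin{thrm}\label{liouville}
For each $A>0$ there is $\mu_0=\mu_0(n,A)\in(0,1)$ with the following property. Let $L$ be a positive definite Hermitian form and $Q$ a holomorphic quadratic form with $|Q|\le AL$. Let $r$ be the sum of $L-\re Q$ and a real affine function, and let $\Omega=\{r<0\}$. Suppose $h$ is holomorphic on $\Omega$, that $|h|\lesssim\gamma^\mu w^{-\epsilon}$ for some $0\le\mu\le\mu_0$ and $0\le\epsilon<1/2$, and that
\begin{equation}\label{gauss}
\int_\Omega\bar h\,p\,e^{\ell-sQ}\,dV=0
\end{equation}
for all holomorphic polynomials $p$, complex linear forms $\ell$ and $s>0$. Then $h=0$.
\end{thrm}

The integrals converge by Lemma \ref{cover}, since $\re Q\ge L/2-C$ on $\Omega$. In this section implied constants may depend on $\Omega$, on $h$ and on the other fixed data. For a complex vector $X$ we write $X^2=\sum X_j^2$.

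\subsection*{Normalization}
The hypotheses are invariant under complex affine changes of coordinates. By Takagi's factorization we may assume $L=|z|^2$ and $Q=\sum_{j\le d}a_jz_j^2$, with $0<a_j\le A$ and $0\le d\le n$. Write $z=(z',z'')$ with $z'=x+iy\in\C^d$. After a translation, $r=r'(z')+|z''|^2$, where
\begin{equation}\label{normal}
r'=\sum_{j\le d}\big((1-a_j)x_j^2+(1+a_j)y_j^2\big)-2b\cdot x-b_0 .
\end{equation}
Here $b\in\R^d$, $b_0\in\R$, and $b_j=0$ unless $a_j=1$.

Expand $h=\sum_\sigma h_\sigma(z')(z'')^\sigma$ and fix $\sigma$. We must show $h_\sigma=0$. If $d=0$, this follows at once from (\ref{gauss}). Let $d\ge1$ and put
\[
k=n-d+|\sigma|,\qquad m=d+2k+2,\qquad N=d+m=2n+2+2|\sigma| .
\]
From now on we work in $\C^d$. We write $z,r,h$ for $z',r',h_\sigma$, and form $\Omega,\gamma,w$ from this $r$. Cauchy's estimate on the ball $|z''|^2\le|r'|/2$ gives
\begin{equation}\label{hbound}
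|h|\lesssim|r|^{-|\sigma|/2}\gamma^\mu w^{-\epsilon}.
\end{equation}
Taking the polynomial $p(z')(z'')^\sigma$ in (\ref{gauss}) and integrating in $z''$ gives
\begin{equation}\label{gauss2}
\int_\Omega\bar h\,p\,e^{\ell-sQ}\,|r|^k\,dV=0
\end{equation}
for all $p,\ell$ on $\C^d$ and $s>0$. By (\ref{hbound}) and Lemma \ref{cover}, the integrals of $|h||r|^k$ over $\Omega\cap B(0,R)$ grow at most polynomially in $R$. The set $\Omega$ is invariant under conjugation, and $H(\zeta)=\overline{h(\bar\zeta)}$ is holomorphic on it.

\subsection*{The deformation}
The polarization of $-2r$ is
\[
\varrho(z,\zeta)=Q(z)+Q(\zeta)-2z\cdot\zeta+2b\cdot(z+\zeta)+2b_0,
\]
so that $\varrho(z,\bar z)=-2r(z)$. We complete the square in $z$:
\begin{equation}\label{square}
\varrho=W^2+q(\xi),\qquad \xi_j=\frac{\zeta_j-b_j}{\sqrt{a_j}},\qquad W_j=\sqrt{a_j}\,z_j-\xi_j .
\end{equation}
Here $q(\xi)=Q(\zeta)+2b\cdot\zeta+2b_0-\xi^2$ is a polynomial in $\xi$ with real coefficients and quadratic part $\sum(a_j^2-1)\xi_j^2$.

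For $0\le\kappa\le1$ and $x\in\R^d$ put
\[
\theta_j=\frac{\kappa a_j}{\kappa a_j+1-\kappa},\qquad e_j=\frac{\partial r}{\partial z_j}(x)=(1-a_j)x_j-b_j,\qquad\delta_j=\frac{(1-\theta_j)e_j}{a_j+\theta_j}.
\]
Let $\Pi_\kappa\subset\C^{2d}$ be the real plane
\[
z_j=x_j+\delta_j+iv_j,\qquad\zeta_j=x_j-i\theta_jv_j,\qquad x,v\in\R^d .
\]
For $\tau\in\R^m$ put
\[
X=(X',X'')=\big(\xi+\kappa W,\ \sqrt{1-\kappa^2}\,\tau\big)\in\C^d\times\R^m .
\]
For $\kappa=1$ we have $\zeta=\bar z$ and $X=(\sqrt a\,z,0)$, where $\sqrt a$ acts diagonally. For $\kappa=0$ we have $\zeta=x$ and $W=i\sqrt a\,v$, and the point $X=(\xi,\tau)$ is real. Finally let
\[
E=\{Y=(Y',Y'')\in\R^d\times\R^m:\ |Y''|^2>q(Y')\}.
\]

\begin{lemma}\label{planes}
$i)$ On $\Pi_\kappa$ the holomorphic volume form $dz\wedge d\zeta$ is a nonzero constant multiple of $dx\,dv$, the function $\varrho$ is real, and $\varrho\le-2r(\zeta)$.

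$ii)$ There is a nonempty open set $O\subset E$ such that for each $Y\in O$
\[
|v|+|\tau|\lesssim1+|x|,\qquad\re\,(X-Y)^2\gtrsim1+|x|^2
\]
on $\{|\tau|^2\le\varrho\}\subset\Pi_\kappa\times\R^m$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
We have $\re z_j=p_jx_j+\text{const}$, where $p_j=(1+a_j\theta_j)/(a_j+\theta_j)\ge\theta_j$. Thus $dz_j\wedge d\zeta_j=-i(1+\theta_jp_j)\,dx_j\wedge dv_j$.

We expand $-\varrho/2$ about $(x,x)$. Its imaginary part is
\[
\sum_jv_j\big((1-\theta_j)e_j-(a_j+\theta_j)\delta_j\big)=0,
\]
and so
\begin{equation}\label{rho}
-\frac\varrho2=r(x)+\sum_j\Big(e_j\delta_j-\frac{a_j}2\delta_j^2\Big)+\sum_j\Big(\theta_j+\frac{a_j}2(1+\theta_j^2)\Big)v_j^2 .
\end{equation}
The first sum is nonnegative, since $a_j\delta_j$ lies between $0$ and $e_j$. The second is at least $\sum(1+a_j)\theta_j^2v_j^2=r(\zeta)-r(x)$. This proves $i)$. The first estimate in $ii)$ also follows from (\ref{rho}).

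For the second, write $X'=\kappa\sqrt a\,z+(1-\kappa)\xi$ and use $(1-\kappa)\theta_j=\kappa a_j(1-\theta_j)$. This gives
\[
\im X_j'=\kappa\sqrt{a_j}\,\theta_jv_j,\qquad\re X_j'=c_jx_j+O(1),
\]
where
\[
c_j=\kappa\sqrt{a_j}\,p_j+\frac{1-\kappa}{\sqrt{a_j}}\ge\kappa\sqrt{a_j}\,\theta_j+\kappa\sqrt{a_j}\,(1-\theta_j)=\kappa\sqrt{a_j}.
\]
Since $r(\zeta)\le0$, (\ref{normal}) shows that $\sum a_j\theta_j^2v_j^2\le\sum(a_j-1)x_j^2+C(1+|x|)$. For $|Y'|<1$ we obtain
\[
\re\,(X-Y)^2\ge\sum_j\big(c_j^2-\kappa^2a_j+\kappa^2\big)x_j^2-C(1+|x|)+|X''-Y''|^2 .
\]
The coefficient of $x_j^2$ is continuous in $\kappa$, is at least $\kappa^2$, and equals $1/a_j$ at $\kappa=0$. It therefore has a positive lower bound. This proves the estimate for $|x|\ge R_0$, with $R_0$ independent of $Y$. For $|x|\le R_0$ the vector $X''$ is bounded. We may thus take $O=\{|Y'|<1,\ |Y''|>T\}$ with $T$ large.
\end{proof}

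Let $\xi$ be real with $q(\xi)>0$, and let $x=\sqrt a\,\xi+b$. Taking $z=\zeta=x$ in (\ref{square}) gives
\[
q(\xi)=-2r(x)-\sum_je_j^2/a_j .
\]
Hence $x\in\Omega$, $|r(x)|\ge q(\xi)/2$ and $w(x)\ge1/(2A+1)$. By (\ref{hbound}),
\begin{equation}\label{Hbound}
|H(\sqrt a\,\xi+b)|\lesssim q(\xi)^{-|\sigma|/2}(1+|\xi|)^\mu .
\end{equation}
Define a complex measure $\Lambda$ on the quadric $\{|Y''|^2=q(Y')\}\subset\R^N$ by
\[
\int F\,d\Lambda=\int_{\{q>0\}}\int_{S^{m-1}}F\big(\xi,\sqrt{q(\xi)}\,\vartheta\big)\,H(\sqrt a\,\xi+b)\,q(\xi)^{m/2-1}\,d\vartheta\,d\xi .
\]
Write $B_R$ for the ball of radius $R$ about $0$ in $\R^N$. Since $m-2>|\sigma|$, (\ref{Hbound}) gives
\begin{equation}\label{mass}
|\Lambda|(B_R)\lesssim R^{N-2+\mu-|\sigma|},\qquad R\ge1 .
\end{equation}

\begin{prop}\label{identity}
Let $Y\in O$ and $F(X)=\partial_Y^\beta\big((X-Y)^2\big)^{1-N/2}$, where $\beta$ is a multi-index of sufficiently large order. Then, with a constant $C_0\ne0$,
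\begin{equation}\label{key}
\int_\Omega\overline{h(z)}\,F(\sqrt a\,z,0)\,|r(z)|^k\,dV(z)=C_0\int F\,d\Lambda .
\end{equation}
\end{prop}

\begin{proof}
As $N$ is even, $F$ is a rational function, and $\sum\partial^2F/\partial X_j^2=0$. Let $\Psi_0\in C_c^\infty(0,\infty)$ and put
\[
\Psi(t)=\pi^{-d}\int_{\R^d}\Psi_0^{(d)}(t-|v|^2)\,dv,\qquad\Psi_1(t)=\int_0^t\Psi .
\]
These functions are smooth, vanish near $(-\infty,0]$, and are $O(t^{d/2+1})$ at infinity. Polar coordinates in $\R^{2d}$ show that
\begin{equation}\label{abel}
\int_{\R^d}\Psi(t-|v|^2)\,dv=\Psi_0(t).
\end{equation}
Consider
\[
J(\kappa)=\int_{\R^m}\int_{\Pi_\kappa}\Psi(\varrho-|\tau|^2)\,H(\zeta)\,F(X)\,dz\wedge d\zeta\,d\tau .
\]
By Lemma \ref{planes}, $r(\zeta)$ has a negative upper bound where $\Psi$ or $\Psi_1$ is nonzero. There $H$ and its first derivatives are defined and have polynomial growth, of an order independent of $\Psi_0$. On the same set $F$ and its derivatives are $O\big((1+|x|)^{-|\beta|}\big)$. So for large $|\beta|$ the function $J$ is continuous on $[0,1]$, and no terms at infinity arise below.

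We claim that $J$ is constant. Fix $\tau$ and regard the integrand as a $2d$-form in the variables $(\kappa,x,v)$, for $\kappa<1$. Holomorphic forms of degree $2d+1$ on $\C^{2d}$ vanish. Hence only the explicit dependence of $X$ on $\kappa$ contributes to the exterior derivative. By Stokes' theorem,
\[
J'(\kappa)=\int_{\R^m}\int_{\Pi_\kappa}\Psi\,H\,\Big(W\cdot\nabla'F-\frac{\kappa}{\sqrt{1-\kappa^2}}\,\tau\cdot\nabla''F\Big)\,dz\wedge d\zeta\,d\tau ,
\]
where $\nabla'$ and $\nabla''$ are the gradients in $X'$ and $X''$.

By Lemma \ref{planes} $i)$ the forms $dW_j,d\zeta_j$ are a basis of the complex valued $1$-forms on $\Pi_\kappa$. Let $\partial_{W_j},\partial_{\zeta_j}$ be the dual vector fields, which have constant coefficients. Then $\partial_{W_j}H=0$ and
\[
\partial_{W_j}\Psi_1(\varrho-|\tau|^2)=2W_j\Psi,\qquad\partial_{\tau_i}\Psi_1(\varrho-|\tau|^2)=-2\tau_i\Psi .
\]
Integration by parts proves the claim:
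\[
J'(\kappa)=-\frac\kappa2\int_{\R^m}\int_{\Pi_\kappa}\Psi_1\,H\,(\Delta'F+\Delta''F)\,dz\wedge d\zeta\,d\tau=0 .
\]

We apply (\ref{abel}) to $d$ of the variables $\tau_i$ in $J(1)$, and to the variables $\sqrt a\,v$ in $J(0)$. The equation $J(1)=J(0)$ becomes
\begin{multline*}
\int_\Omega\bar h\,F(\sqrt a\,z,0)\int_{\R^{2k+2}}\Psi_0(2|r|-|\tau|^2)\,d\tau\,dV\\
=C\int_{\{q>0\}}\int_{\R^m}\Psi_0(q(\xi)-|\tau|^2)\,H(\sqrt a\,\xi+b)\,F(\xi,\tau)\,d\tau\,d\xi ,
\end{multline*}
where $C\ne0$ is independent of $\Psi_0$. Now take $\Psi_0\ge0$ with integral $1$ and let its support shrink to $0$. For $j\ge2$ and $t>0$ we have
\[
\int_{\R^j}\Psi_0(t-|\tau|^2)\,d\tau\le\tfrac12|S^{j-1}|\,t^{j/2-1},
\]
with equality in the limit. Dominated convergence, using (\ref{Hbound}) on the right, gives (\ref{key}).
\end{proof}

\subsection*{The single layer potential}

\begin{lemma}\label{layer}
There is $\lambda=\lambda(d,m,A)\in(0,1)$ with the following property. Suppose that $|\Lambda|(B_R)\lesssim R^{N-2+\lambda}$ for $R\ge1$, and that
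\[
\int\partial_Y^\beta|X-Y|^{2-N}\,d\Lambda(X)=0
\]
for all $Y\in O$ and all $\beta$ of some order $M\ge1$. Then $\Lambda=0$.
\end{lemma}

\begin{proof}
Put
\[
U(Y)=\int\Big(|X-Y|^{2-N}-\mathbf 1_{\{|X|>1\}}|X|^{2-N}\Big)\,d\Lambda(X).
\]
Splitting the integral at $|X|=2R$ and using $0<\lambda<1$, we find
\begin{equation}\label{growth}
R^{-N}\int_{B_R}|U|\lesssim R^\lambda,\qquad R\ge1 .
\end{equation}
Moreover $\Delta U$ is a nonzero multiple of $\Lambda$.

The set $E$ contains the part of the cone $|Y''|>(A+1)|Y'|$ outside a large ball. It is connected, since each of its points can be moved into this part of the cone by increasing $|Y''|$. The function $U$ is harmonic on $E$, and its derivatives of order $M$ vanish on $O$. Hence $U$ agrees on $E$ with a polynomial, which is constant by (\ref{growth}). We subtract this constant, so that $U=0$ on $E$.

In $\{Y''\ne0\}$ the quadric is a smooth hypersurface contained in $\overline E$, and $\Lambda$ has a continuous density on it. So $U$ is continuous in $\{Y''\ne0\}$, vanishes on the quadric, and is harmonic elsewhere. It follows that $|U|$ is subharmonic in $\{Y''\ne0\}$.

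The subspace $Y''=0$ is removable. Indeed $m\ge3$, and
\[
\int_{|Y''|<\delta}|X-Y|^{2-N}dY=C\int_{|Y''|<\delta}|X''-Y''|^{2-m}dY''\lesssim\delta^2\min\Big(1,\frac{\delta}{|X''|}\Big)^{m-2}.
\]
As $|\Lambda|(\{X''=0\})=0$, dominated convergence gives $\int_{B_R\cap\{|Y''|<\delta\}}|U|=o(\delta^2)$ for each $R$. Multiplying test functions by cutoffs in $Y''/\delta$, we conclude that $\Delta|U|\ge0$ on $\R^N$.

Let $S(R)$ be the supremum over $B_R$ of the subharmonic representative of $|U|$. By (\ref{growth}), $S(R)\lesssim R^\lambda$. For $Y\in B_R$ we have $B_R\subset B(Y,2R)\subset B_{3R}$. For large $R$ the set $E$ therefore fills at least a fraction $\delta_0=\delta_0(d,m,A)>0$ of $B(Y,2R)$. The mean value inequality gives
\[
S(R)\le(1-\delta_0)\,S(3R).
\]
Choose $\lambda$ with $3^\lambda(1-\delta_0)<1$. Iteration then gives $S=0$. Thus $U=0$ almost everywhere, and $\Lambda=0$.
\end{proof}

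\begin{proof}[Proof of Theorem \ref{liouville}]
Let $\mu_0=\min_{1\le d\le n}\lambda(d,2n+2-d,A)$. By (\ref{mass}) the first hypothesis of Lemma \ref{layer} holds for $\sigma=0$. It also holds for $\sigma\ne0$, since then $\mu-|\sigma|<0$.

For the second hypothesis we show that the left side of (\ref{key}) vanishes. Put $Z=(\sqrt a\,z-Y')^2+|Y''|^2$. This is $Q$ plus a complex affine function. By Lemma \ref{planes} with $\kappa=1$, $\re Z\gtrsim1+|z|^2$ on $\Omega$. The function $F(\sqrt a\,z,0)$ is a finite sum of terms
\[
p(z)Z^{-j}=\frac1{(j-1)!}\int_0^\infty p(z)\,e^{-sZ}s^{j-1}\,ds,\qquad2j-\deg p\ge|\beta| .
\]
For large $|\beta|$ Fubini's theorem applies, and each term contributes $0$ by (\ref{gauss2}).

Thus $\Lambda=0$. This means that $h$ vanishes on the open set of $x\in\R^d$ where
\[
\hat q(x):=q\Big(\frac{x-b}{\sqrt a}\Big)=\sum_j\Big(a_j-\frac1{a_j}\Big)x_j^2+4b\cdot x+2b_0-|b|^2>0 .
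\]
It remains to see that this set meets every component of $\Omega$. By (\ref{normal}) each component contains a real point $x^0$. Put
\[
x_j^1=\Big(\frac{2a_j}{a_j+1}\Big)^{1/2}x_j^0+\frac{b_j}4 .
\]
Then $\hat q(x^1)=-2r(x^0)>0$. Each of the terms $(1-a_j)x_j^2-2b_jx_j$ is nonincreasing along the segment from $x^0$ to $x^1$, so $x^1$ lies in the same component. By the identity theorem $h=0$. This holds for every $\sigma$, and the theorem follows.
\end{proof}

\section{Estimates}

We return to the domains $D_\nu$. Choose $A$ so that, on the collar and for all large $\nu$,
\[
\Big|\sum(r_\nu)_{jk}\zeta_j\zeta_k\Big|\le A\sum(r_\nu)_{j\bar k}\zeta_j\bar\zeta_k ,
\]
and let $\mu_0=\mu_0(n,A)$.

\begin{prop}\label{apriori}
Let $0\le\mu\le\mu_0$. In both Case I and Case II there are $C$ and $\nu_0$ such that $\|u\|_{\mu,\epsilon}\le C\Theta$ whenever $\nu\ge\nu_0$.
\end{prop}

\begin{proof}
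Otherwise there are $\nu_j\to\infty$ and pairs $u_j,g_j$ on $D_{\nu_j}$ with $\|u_j\|_{\mu,\epsilon}=1$ and $\Theta_j\to0$. Choose $z_j$ at which $\gamma^{-\mu}w^\epsilon|u_j|\ge1/2$. Outside the collar $\gamma\gtrsim1$, and $|u_j|\lesssim\Theta_j$ by (\ref{l2}) and interior estimates. So $z_j$ lies in the collar for large $j$.

We rescale about $z_j$ and write $\gamma_j=\gamma(z_j)$. Proposition \ref{local} gives $I_j\gtrsim1$. On the other hand $I_j\lesssim\gamma_j^{-2n-\mu}\Theta_j$ by (\ref{l2}). Therefore $\gamma_j\to0$.

Passing to a subsequence, we may assume that $L_j\to L$, $\phi_j\to\phi$ and $w(z_j)\to w_0$. By (\ref{taylor}), $\tilde r_j$ converges locally in $C^1$ to
\[
r_\infty=L-2\re\phi+w_0 .
\]
This function has the form required in Theorem \ref{liouville}, with $Q$ the quadratic part of $2\phi$. Let $\Omega=\{r_\infty<0\}$.

By (\ref{resc}) the $\tilde u_j$ are bounded on compact subsets of $\Omega$, and $\db\tilde u_j\to0$ uniformly. A further subsequence therefore converges locally uniformly to a holomorphic function $h$ on $\Omega$, with $|h|\le\gamma_\infty^\mu w_\infty^{-\epsilon}$. Extend all functions by zero. Since $\{r_\infty=0\}$ has measure zero, $\tilde u_j\to h$ almost everywhere on $\C^n$. Lemma \ref{cover} gives
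\[
\int_{|\zeta|<R}|\tilde u_j|^2dV\lesssim R^{2n+2\mu},\qquad\int_{|\zeta|<R}|\tilde g_j|^2dV\lesssim\Theta_j^2R^{2n+2\mu},\qquad R\ge1 .
\]
As $\mu<1$, it follows that $\tilde u_j\to h$ and $\tilde g_j\to0$ in $L^1\big((1+|\zeta|)^{-2n-2}dV\big)$. In particular $h\ne0$, because $I_j\gtrsim1$.

Fix $p$, $\ell$ and $s>0$, and let $G_j=p\,e^{\ell-2s\phi_j}$. By (\ref{phi}), $|G_j|\le|p\,e^{\ell}|\,e^{-sc|\zeta|^2}$ on $\{\tilde r_j\le0\}\cap\operatorname{supp}\chi_j$. We apply Lemma \ref{orth} and let $j\to\infty$ to get
\[
\int_\Omega\bar h\,p\,e^{\ell-2s\phi}\,dV=0 .
\]
Since $\ell$ is arbitrary, this is (\ref{gauss}). Theorem \ref{liouville} gives $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $g\in C_c^\infty(D)$ with $|g|\le\gamma^\mu w^{-\epsilon}$. Let $u_\nu$ be its Bergman projection on $D_\nu$, extended by zero. Any weak limit $u$ of the $u_\nu$ in $L^2(D)$ is holomorphic and satisfies $u-g\perp A^2(D)$. Hence $u_\nu\to Pg$ pointwise, and Proposition \ref{apriori} gives $|Pg|\le C\gamma^\mu w^{-\epsilon}$. The supremum over $g$ yields (\ref{schur}).

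Given $1<p<\infty$ with conjugate exponent $p'$, choose $\delta>0$ with $\delta\max(p,p')<1/2$. The kernel $|K|$ is symmetric. By (\ref{schur}) with $\mu=0$ and $\epsilon=\delta p,\ \delta p'$, it satisfies Schur's test on $L^p(D)$ with the test function $w^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Mollifying $f$, we obtain $\db$-closed forms $f_\nu$, smooth near $\overline{D_\nu}$, with $\|f_\nu\|_\infty\le\|f\|_\infty$ and $f_\nu\to f$ in $L^1_{\rm loc}(D)$. Let $u_\nu$ be the canonical solution for $f_\nu$ on $D_\nu$, extended by zero. Any weak limit of the $u_\nu$ solves $\db u=f$ and is orthogonal to $A^2(D)$, so it is the canonical solution. The bound $\|u_\nu\|_{\mu_0,0}\le C\|f\|_\infty$ of Proposition \ref{apriori} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $a>1$. Let $\psi$ be smooth and convex on $[0,\infty)$, zero exactly on $[0,1]$, with $\psi(s)/s\to\infty$. Put $t=z_1z_2$ and
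\[
r=|z|^2-2a\re t+\psi(|z|^2),\qquad D=\{r<0\}.
\]
For $|z|\le1$, $r$ is a non-degenerate quadratic form. At boundary points with $s=|z|^2>1$, the real Euler vector field applied to $r$ gives $2(s\psi'(s)-\psi(s))>0$. So $0$ is the only critical point on $\partial D$.

On $D$ we have $t\ne0$, and $\theta=\arg t$ satisfies $|\theta|<\theta_*=\arccos(1/a)$. For $|t|<1/(2a)$ the fibre of $D$ over $t$ is the annulus $|z_1|^2+|t/z_1|^2<2a\re t$. Over this region the image of $dV$ under $t$ is
\[
2\pi m(\theta)\,dA(t),\qquad m(\theta)=\operatorname{arccosh}(a\cos\theta).
\]
Consider
\[
\Phi(\lambda)=\int_{-\theta_*}^{\theta_*}m(\theta)e^{i(2+\lambda)\theta}\,d\theta ,
\]
which is real for real $\lambda$. We have $\Phi(0)=-\frac12\int m'(\theta)\sin2\theta\,d\theta>0$. As $a\to\infty$,
\[
\frac{\Phi(\mu)}{\log a}\to\int_{-\pi/2}^{\pi/2}\cos\big((2+\mu)\theta\big)\,d\theta<0 .
\]
We can therefore fix $a$ and $\lambda\in(0,\mu)$ with $\Phi(\lambda)=0$.

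Let $M(\theta)=\int_{-\theta_*}^\theta m(s)e^{i(2+\lambda)s}ds$, which vanishes at both endpoints. Near each endpoint, $m$ is the square root of the distance to it times a nonvanishing analytic function. Hence $M/m$ is smooth on $[-\theta_*,\theta_*]$ and vanishes at the endpoints. The function $\varphi=2i\,\bar t^{\,1+\lambda/2}M(\theta)$ satisfies $\partial\varphi/\partial t=m(\theta)\,t^{\lambda/2}$.

Take $\eta\in C_c^\infty(\{|t|<1/(2a)\})$ equal to $1$ near $0$, and define on $D$
\[
u=\frac1m\,\frac{\partial(\eta\varphi)}{\partial t}=\eta\,t^{\lambda/2}+\frac{\varphi}{m}\,\frac{\partial\eta}{\partial t}.
\]
Then $f=\db u$ is bounded and vanishes near $0$.

Let $F\in A^2(D)$. Its average under $(z_1,z_2)\mapsto(e^{is}z_1,e^{-is}z_2)$ is, for $|t|<1/(2a)$, a holomorphic function $F_0(t)$ in $L^2(m\,dA)$. Therefore
\[
\int_Du\,\overline F\,dV=2\pi\int_{|\theta|<\theta_*}\frac{\partial(\eta\varphi)}{\partial t}\,\overline{F_0}\,dA=0 .
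\]
The integration by parts is justified by cutting off near the boundary of the sector, since $|\eta\varphi|/m$ is bounded by a constant times the distance to that boundary.

Thus $u$ is the canonical solution for $f$. Near $0$ we have $|t|\approx|z|^2$ and $\gamma\approx|z|$ on $D$. Hence $|u|\approx|z|^\lambda\approx\gamma^\lambda$ with $0<\lambda<\mu$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. Andersson, \emph{Integral representation with weights I}, Math. Ann. 326 (2003), 1--18.

\bibitem{As} L. \'Asgeirsson, \emph{\"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2. Ordnung mit konstanten Koeffizienten}, Math. Ann. 113 (1937), 321--346.

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.

\bibitem{E1} D. Ehsani, \emph{Integral representations on non-smooth domains}, arXiv:0903.4081.

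\bibitem{E2} D. Ehsani, \emph{The Bergman projection and weighted $C^k$ estimates for the canonical solution to $\db$ on non-smooth domains}, arXiv:0903.4087.

\bibitem{EL} D. Ehsani and I. Lieb, \emph{$L^p$-estimates for the Bergman projection on strictly pseudoconvex non-smooth domains}, Math. Nachr. 281 (2008), 916--929.

\bibitem{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy-Riemann complex}, Princeton University Press, 1972.

\bibitem{FR} F. Forelli and W. Rudin, \emph{Projections on spaces of holomorphic functions in balls}, Indiana Univ. Math. J. 24 (1974), 593--602.

\bibitem{GS} P. Greiner and E. M. Stein, \emph{Estimates for the $\db$-Neumann problem}, Princeton University Press, 1977.

\bibitem{HL} G. M. Henkin and J. Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, 1984.

\bibitem{HR} G. M. Henkin and A. V. Romanov, \emph{Exact H\"older estimates for the solutions of the $\db$-equation}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 1171--1183.

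\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{KS} N. Kerzman and E. M. Stein, \emph{The Szeg\H{o} kernel in terms of Cauchy-Fantappi\`e kernels}, Duke Math. J. 45 (1978), 197--224.

\bibitem{LS} L. Lanzani and E. M. Stein, \emph{The Bergman projection in $L^p$ for domains with minimal smoothness}, Illinois J. Math. 56 (2012), 127--154.

\bibitem{LR} I. Lieb and R. M. Range, \emph{Integral representations and estimates in the theory of the $\db$-Neumann problem}, Ann. of Math. 123 (1986), 265--301.

\bibitem{Li} E. Ligocka, \emph{The H\"older continuity of the Bergman projection and proper holomorphic mappings}, Studia Math. 80 (1984), 89--107.

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{Estimates for the Bergman and Szeg\H{o} projections on strongly pseudo-convex domains}, Duke Math. J. 44 (1977), 695--704.

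\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\end{thebibliography}

\end{document}
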